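\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}

\title{The least degree of a real polynomial with given numbers of maxima, minima and saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(c)$ be the least degree of a real polynomial in $n\ge2$ variables which has exactly $c_k$ nondegenerate critical points of Morse index $k$, for each $k$, and no other critical points. Let $N=\sum c_k$, and let $\delta$ be the least number of points left over when the critical points are matched in pairs of consecutive indices. We show that $D(c)$ equals $\max\{N^{1/n},\delta^{1/(n-1)}\}$ up to a factor which is independent of both $c$ and $n$. In two variables we find the exact asymptotics:
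$$D(c)\sim\max\Bigl\{-i,\ \tfrac12\bigl(i_++\sqrt{i_+^2+4N}\,\bigr)\Bigr\},$$
where $i$ is the index of the gradient around a large circle and $i_+=\max\{i,0\}$. The polynomials are made by placing unwanted critical points on a hypersurface which is then sent to infinity.
\end{abstract}

\section{Introduction}

Let $f$ be a real polynomial in $n\geq 2$ variables whose real critical points are nondegenerate. We call $f$ a \emph{Morse polynomial}. Its \emph{Morse vector} is $c=(c_0,\dots,c_n)$, where $c_k$ is the number of real critical points of Morse index $k$.

Which Morse vectors occur in degree at most $d$? In other words, what is the least degree $D(c)$ of a polynomial with Morse vector $c$?

Bezout's theorem bounds the total number $N=\sum c_k$ by $(d-1)^n$. The Morse inequalities need not hold, since $f$ need not be proper. A polynomial can have two local minima and no other critical points, for instance. We measure this failure by the \emph{defect} $\delta$ of $c$, the least value of $\sum\rho_k$ over all ways of writing
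\begin{equation}\label{pairs}
c=\sum_{k=0}^{n-1}q_k(\mathbf e_k+\mathbf e_{k+1})+\rho
\end{equation}
with nonnegative integers $q_k$ and $\rho_k$. Here $\mathbf e_0,\dots,\mathbf e_n$ are the unit vectors. Our first result is that every vector occurs, and that $N$ and $\delta$ determine the degree up to an absolute constant.

\medskip\noindent
{\bf Theorem \ref{thm-n}.} {\it Let $n\ge2$, let $c=(c_0,\dots,c_n)$ be any vector of nonnegative integers, and let $\Lambda=\max\{N^{1/n},\delta^{1/(n-1)}\}$. Then}
$$\Lambda-1\ \le\ D(c)\ \le\ 8\Lambda+22 .$$

For example, a polynomial of degree $d$ can have about $(d/8)^{n-1}$ local minima and no other critical points, and it cannot have more than $d^{n-1}+1$.

In two variables we can remove the constant. Let $M$, $m$ and $s$ be the numbers of maxima, minima and saddles. Then $i=M+m-s$ is the index of the gradient around a large circle, and $\delta=|i|$.

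\medskip\noindent
{\bf Theorem \ref{thm-2}.} {\it Let $n=2$, and let
$$L=\max\Bigl\{-i,\ \tfrac12\bigl(i_++\sqrt{i_+^2+4N}\,\bigr)\Bigr\}.$$
Then $L\le D(c)\le(1+o(1))L$ as $N\to\infty$, uniformly in $(M,m,s)$.}
\medskip

Thus the only asymptotic restrictions in degree $d$ are
$$|i|\le d\qquad\text{and}\qquad N\le d(d-i_+).$$
Each unit of positive index costs $d$ critical points, negative index costs none, and the extrema can be divided between maxima and minima at will.

The question in two variables was studied by Durfee, Kronenfeld, Munson, Roy and Westby \cite{REU}, who proved that $|i|\le d-1$. Shustin \cite{Sh} realized almost all distributions of maxima, minima and saddles for polynomials which have $(d-1)^2$ complex critical points. These polynomials have $i\le1$, and in that range Theorem \ref{thm-2} is close to his work. Much less was known for $i>1$. Durfee \cite{Du} proved that $i\le\max\{1,d-3\}$, while the examples in his paper have $i\approx d/3$, or about $d/4$ local maxima and no other critical points. S\c ekalski \cite{Se} and Monsalve and Tib\u ar \cite{MT} gave further formulas for $i$, and \cite{MT} refines Durfee's bound. In $n$ variables, Sontag \cite{So} showed that any finite set is the set of local minima of a polynomial with no other critical points.

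Section 2 shows the main devices on small examples. The lower bounds on the degree are in Section 3, and Theorem \ref{thm-n} is proved in Section 4. Section 5 produces many extrema from a triangulation. It uses Viro's patchworking \cite{Vi}, as applied to critical points by Shustin \cite{Sh} and by Itenberg and Shustin \cite{IS}; see also \cite{De}. We give proofs, since we need exact counts for other Newton polygons. Section 6 contains three constructions in the plane, which are combined in Section 7.

Throughout, critical points are real unless we say otherwise. A lattice point is \emph{even} if both its coordinates are even, and \emph{odd} otherwise, so there are three odd classes modulo 2. The origin of the plane of exponents is $O$.

\section{Three examples}

\begin{example}
The polynomial $v^2+(y^2-1)^2$ has two minima, and a saddle on the line $y=0$. The substitution $v=xy^2-y-1$ is a diffeomorphism off this line, and it sends the saddle to infinity. The result is the well-known polynomial with two minima and no other critical points \cite[Section 2]{Du}. We will remove many critical points at once by substitutions of this kind.
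\end{example}

\begin{example}
Let $a$ be a polynomial with $r$ simple real roots, none of them zero. Then $g=\int_0^ya^2+y\,a(v)^2$ has $g_y\ge0$. Its critical points form an $r\times r$ grid, and near each of them $g$ looks like $y^3\pm v^2$. A small perturbation either removes such a point or splits it into two of consecutive indices.
\end{example}

\begin{example}
The trinomial $x^2y+xy^2-xy$ has one critical point off the axes, a minimum. This can be read from its Newton triangle: the ray from $O$ through the vertex $(1,1)$ goes on into the triangle (Lemma \ref{trinomial}).
\end{example}

\section{Lower bounds on the degree}

The first proposition is a real counterpart of an inequality of Gwo\'zdziewicz and P\l oski \cite{GP}, who bound the number of critical values at infinity of a complex polynomial in terms of its degree and Milnor number.

\begin{proposition}\label{bound-2}
If $f(x,y)$ is a Morse polynomial of degree $d$, then $|i|\le d-1$ and
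$$N\le(d-1)\bigl(d-\max\{i,1\}\bigr).$$
\end{proposition}

\begin{proof}
Choose linear coordinates in which $y^d$ occurs in $f$. Then $f_y$ has $d-1$ roots $y=\eta(x)$, which are Puiseux series at $x=\infty$ of degree at most 1. Let $j$ be the number of them, with multiplicity, along which $f$ is bounded.

Write $f_y=AB$, where the irreducible factors of $B$ divide $f_x$ and those of $A$ do not. The function $f$ is constant along each root of $B$, and no nondegenerate critical point lies on $B=0$. Hence
$$N\le\deg\mathrm{Res}_y(A,f_x)=\sum\deg f_x(x,\eta(x)),$$
summed over the roots of $A$. Each term is at most $d-1$. Since $f_x(x,\eta(x))$ is the derivative of $f(x,\eta(x))$, the term is negative when $f$ is bounded along $\eta$. Thus $N\le(d-1)(d-1-j)$.

Now compute $i$ on the boundary of a rectangle $|x|\le R$, $|y|\le R'$, with $R'\gg R\gg0$. The gradient crosses the horizontal direction exactly at the local extrema of $f(\pm R,y)$ as functions of $y$. These lie on half-branches of $f_y=0$. A minimum contributes $+\frac12$ to $i$ if $f$ increases outwards along its half-branch, and $-\frac12$ if $f$ decreases. For a maximum the signs are reversed. In particular $|i|\le d-1$.

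Suppose that $f$ is unbounded on a half-branch which contributes $+\frac12$. It consists of minima tending to $+\infty$, or of maxima tending to $-\infty$. The next extremum above it, if there is one, is then a maximum tending to $+\infty$, or a minimum tending to $-\infty$, and so contributes $-\frac12$. Each vertical side therefore contributes at most $(j+1)/2$, and $i\le j+1$.
\end{proof}

\begin{proposition}\label{bound-n}
A Morse polynomial of degree $d$ in $n$ variables has $N\le(d-1)^n$ and $\delta\le d^{n-1}+1$.
\end{proposition}

\begin{proof}
The first inequality is Bezout's. For the second, take a ball containing the critical points in its interior. After adding a small linear function, we may assume that the restriction of $f$ to the boundary sphere is a Morse function.

A generic polynomial of degree $d$ has $2\sum_{j=0}^{n-1}(d-1)^j$ complex critical points on a generic quadric \cite{NR}. Nondegenerate critical points persist under perturbation, so there are at most $2d^{n-1}$ on the sphere. Replacing $f$ by $-f$ does not change $\delta$, so we may assume that the gradient points inwards at no more than $d^{n-1}$ of them.

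Let $b$ count these points by their index on the sphere. The Morse inequalities for a manifold with boundary \cite{La} say that $c+b=\mathbf e_0+\sum q_k(\mathbf e_k+\mathbf e_{k+1})$ with all $q_k\ge0$. Removing one point breaks at most one pair, so $\delta\le1+\sum b_k$.
\end{proof}

\section{The least degree in $n$ variables}

\begin{lemma}\label{zeros}
Let $r\ge2$ and $0\le K\le r^{n-1}$, with $K\equiv r\pmod2$. There is a polynomial map $G:\R^{n-1}\to\R^{n-1}$ of degree $r$ which has exactly $K$ zeros, all nondegenerate, and satisfies $|G(z)|\ge\mathrm{const}\,|z|^r$ for large $|z|$.
\end{lemma}

\begin{proof}
Let $T_r$ be the Chebyshev polynomial, and put
$$G=\bigl(z_2-T_r(z_1),\ \dots,\ z_{n-1}-T_r(z_{n-2}),\ T_r(z_{n-1})-\lambda z_1-\mu\bigr).$$
The terms of highest degree give the estimate. The zeros of $G$ correspond to the roots of $T_{r^{n-1}}(t)=\lambda t+\mu$. There are $r^{n-1}$ real roots for $(\lambda,\mu)=(0,0)$, and at most one for $(0,-2)$. Along a generic path between these parameters the number changes by two at a time.
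\end{proof}

A critical point is a \emph{birth-death point of type $k$} if the Hessian has corank one and $k$ negative squares, and the third derivative along its kernel is not zero.

\begin{theorem}\label{thm-n}
Let $n\ge2$, let $c=(c_0,\dots,c_n)$ be any vector of nonnegative integers, and let $\Lambda=\max\{N^{1/n},\delta^{1/(n-1)}\}$. Then $\Lambda-1\le D(c)\le8\Lambda+22$.
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{bound-n}. For the upper bound, write $c$ as in (\ref{pairs}) with $\sum\rho_k=\delta$, and let $q=\sum q_k$. Choose an integer $r\ge2$ with $r\equiv\delta\pmod2$ and $\Lambda\le r\le\Lambda+2$.

We use coordinates $y$ and $z=(v,z_2,\dots,z_{n-1})$. Lemma \ref{zeros} gives maps $G$ and $H$ whose zero sets $Z$ and $Z'$ have $\delta$ and $r^{n-1}$ points. Translate them so that $v$ is positive on $Z\cup Z'$, and larger on $Z$ than on $Z'$. Let
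$$Y=\{0,1,\dots,r\},\qquad a(y)=y(y-1)\cdots(y-r),\qquad X=Y\times(Z\cup Z').$$
Let $\ell(z)$ be a large multiple of a generic linear form close to $v$. Then $\lambda=\ell+y/v^2$ is injective on $X$, and is larger on $Y\times Z$ than on $Y\times Z'$. We order $X$ by $\lambda$. For $\theta\notin\lambda(X)$, the polynomial
$$\sigma_\theta=y+v^2(\ell-\theta)$$
has the sign of $\lambda-\theta$ on $X$.

\medskip\noindent{\it Step 1: birth-death points.} Put
$$g_0=\int_0^ya^2\,dy+|H|^2\sum_{j=1}^{n-1}\sigma_{\theta_j}G_j^2+|G|^2\sum_{j=1}^{n-1}\sigma_{\theta'_j}H_j^2 .$$
Then $\partial_yg_0=a^2+2|G|^2|H|^2$, so the critical set of $g_0$ is $X$. Outside a compact set,
\begin{equation}\label{growth}
\partial_yg_0\ge\mathrm{const}\,\bigl(y^{2r+2}+|z|^{4r}\bigr).
\end{equation}
At $p\in Y\times Z$ the Hessian is $2|H|^2\sum\sigma_{\theta_j}(p)\,dG_j^2$. So $p$ is a birth-death point, and its type is the number of $j$ with $\theta_j>\lambda(p)$. The same holds on $Y\times Z'$ with the $\theta'_j$.

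On each of these two sets the type can therefore be any nonincreasing function with values in $\{0,\dots,n-1\}$. We arrange that the first $q$ points of $Y\times Z'$ include $q_k$ points of type $k$, for each $k$. This is possible since $q\le r^n$. We also arrange that $\{0\}\times Z$ has $\rho_n+\rho_{n-1}$ points of type $n-1$, and $\rho_k$ points of each type $k<n-1$.

\medskip\noindent{\it Step 2: the pairs.} Choose $\theta$ so that $\sigma_\theta$ is negative at exactly the first $q$ points of $X$. For small $\eps>0$ put
$$g_1=g_0+\eps\int_0^y\omega\,dy,\qquad\omega=(y^2+|G|^2)\,\sigma_\theta .$$
Since $r\ge2$, the function $\omega$ is dominated at infinity by the right side of (\ref{growth}). So $\partial_yg_1>0$ outside a small neighborhood of $X$.

At the first $q$ points $\omega<0$. Such a point of type $k$ splits into two nondegenerate critical points of indices $k$ and $k+1$. Their $y$-coordinates move by amounts of exact order $\sqrt\eps$, so they are not zero.

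Near a point $p$ of $\{0\}\times Z$ we have $\omega\ge0$, and $g_1-g_0$ vanishes to order three at $p$. So $p$ remains a birth-death point of the same type, and it is the only zero of $\partial_yg_1$ nearby. At all other points of $X$ we have $\omega>0$, and so $\partial_yg_1>0$ near them.

\medskip\noindent{\it Step 3: the unpaired points.} Choose $\theta''$ so that $b=\theta''-\ell$ is positive at the first $\rho_n$ points of $\{0\}\times Z$ and negative at the others. Put
$$g=g_1+\eps'y^2b,\qquad0<\eps'\ll\eps .$$
By (\ref{growth}), the number and indices of the critical points change only near $\{0\}\times Z$. A point $p$ of this set, of type $k$, splits as $y^3+\eps'b(p)y^2$ does. One of the two new critical points is $p$ itself. The other has $y\ne0$, and its index is $k+1$ if $b(p)>0$ and $k$ if $b(p)<0$. Thus the critical points of $g$ off the hyperplane $y=0$ are nondegenerate, and their Morse vector is $c$.

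\medskip\noindent{\it Step 4: removing the hyperplane.} Let
$$f(x,y,z_2,\dots,z_{n-1})=g(y,xy,z_2,\dots,z_{n-1}).$$
The substitution $v=xy$ is a diffeomorphism between the two sets $y\ne0$. Where $y=0$ we have $f_y=g_y+xg_v$, with the derivatives of $g$ taken at $y=v=0$. There $g_v=0$, because $g(0,z)$ is divisible by $v^2$. Also $g_y>0$, because $X$ misses $v=0$. So $f$ has no critical point on $y=0$, and its Morse vector is $c$.

Finally $\deg g\le4r+3$, so $\deg f\le8r+6\le8\Lambda+22$.
\end{proof}

\section{Critical points from a triangulation}

In this section the variables are $x$ and $w$. For a lattice point $p=(a,b)$ we write $\mathbf x^p=x^aw^b$. The \emph{torus} is the set $xw\ne0$ in $\R^2$.

A lattice triangle is \emph{good} if it does not contain $O$ and none of its edges lies on a line through $O$. It is \emph{pointed} at a vertex $p$ if the ray from $O$ through $p$ enters its interior at $p$. Let $\beta_1,\beta_2,\beta_3$ be the barycentric coordinates of $O$. A good triangle is pointed at the $j$-th vertex exactly when $\beta_j$ is the only positive one.

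\begin{lemma}\label{trinomial}
Let $F=\sum_{j=1}^3\gamma_j\mathbf x^{p_j}$, where $\gamma_j=\pm1$ and the triangle $p_1p_2p_3$ is good.
\begin{enumerate}
\item $F$ has at most four critical points in the torus, and exactly one if twice the area of the triangle is odd. They are nondegenerate.
\item If the triangle is not pointed, they are saddles. If it is pointed, they are maxima where $F>0$ and minima where $F<0$.
\item If $p_1$ is even, then $F$ has the sign of $\gamma_1\beta_1$ at these points.
\item If the $p_j$ lie in the three different odd classes and the triangle is pointed, there is exactly one critical point in the torus, and $F$ has the sign of $\gamma_1\gamma_2\gamma_3$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical points are given by $\gamma_j\mathbf x^{p_j}=\beta_jF$. Taking ratios gives two binomial equations, and hence the count in (1). These equations also give (3). Their product gives (4), since $p_1+p_2+p_3$ is then even.

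In logarithmic coordinates the Hessian is $F\sum\beta_j\langle p_j,\xi\rangle^2$. This is $F$ times the restriction of the form $\sum\beta_jt_j^2$ to the orthogonal complement of $(1,1,1)$. The form is positive on that vector, which gives nondegeneracy and (2).
\end{proof}

Heights $\nu(p)$ on a finite set $E$ of lattice points define a subdivision of its convex hull, by projecting the lower faces of the convex hull of the points $(p,\nu(p))$. For a cell $\tau$, let $\ell_\tau$ be the affine function whose graph contains the face above $\tau$.

\begin{lemma}\label{triangulation}
Let $\Gamma$ be a convex polygon in the open first quadrant, and let $0<\kappa<\mathrm{area}\,\Gamma$. For a sequence $d\to\infty$, let $\Delta$ be convex polygons with even vertices which contain $d\Gamma$ and not $O$. Let $0\le M\le2m$ be integers with $(M+m)/d^2\to\kappa$.

Then for large $d$ there is a set $E$, consisting of the vertices of $\Delta$ and of lattice points of $d\Gamma$, with signs $\gamma_p$ and rational heights $\nu(p)$ which define a triangulation, such that:
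\begin{enumerate}
\item The vertices of $\Delta$ have sign $+$.
\item Each triangle either is good, or has only even vertices with sign $+$.
\item The trinomials of the triangles have altogether $M$ maxima and $m$ minima in the torus.
\end{enumerate}
\end{lemma}

\begin{proof}
A sum of even monomials with positive coefficients and exponents in $\Delta$ has no critical point in the torus, since $O\notin\Delta$. So triangles of the second kind in (2) contribute nothing. Fix $\kappa'$ with $\kappa<\kappa'<\min\{\frac{10}9\kappa,\ \mathrm{area}\,\Gamma\}$.

\medskip\noindent{\it The rectangles.} Cut $\Gamma$ by the lines through $O$ of slopes $\frac12$, $1$ and $2$, and by many horizontal lines. Inside each piece choose a trapezoid $Q$ with horizontal top and bottom. Inside $Q$ choose a rectangle $R$ with sides parallel to the axes. We require that, as seen from $O$, the rectangle lies strictly within the angle of the top of $Q$, and the top lies strictly within the angle of the bottom.

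When the pieces are thin, the rectangles can fill nearly all of $\Gamma$, so we may take their total area to be $\kappa'$. Now dilate by $d$. Move the vertices of each $Q$ to nearby even points, and the corners of each $R$ to nearby points with both coordinates odd.

For large $d$, the ray through a vertex of $Q$ misses $R$ and the other vertices of $Q$, and it does not enter $Q$ at that vertex. The vertices of $\Delta$ and of the trapezoids get the sign $+$.

\medskip\noindent{\it The triangulation.} Tile each $R$ by $2\times2$ squares with even centers $q$. If $R$ lies between the slopes $\frac12$ and $2$, divide each square into the triangle
$$\tau_q=q+\mathrm{conv}\{(-1,0),(0,-1),(1,1)\}$$
and five triangles of area $\frac12$. For the other rectangles use this picture reflected in $q$. Each of the six triangles has its vertices in the three different odd classes. Hence it is good, because two points in different odd classes have odd determinant.

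If $q=(a,b)$, the barycentric coordinates of $O$ in $\tau_q$ are one third of
$$(1+2a-b,\ 1+2b-a,\ 1-a-b)\quad\text{or}\quad(1-2a+b,\ 1-2b+a,\ 1+a+b)$$
in the two cases. Two of them are positive, so $\tau_q$ is not pointed.

These triangles come from heights, chosen as follows. Start with the sum of the absolute values of the equations of the cutting lines, evaluated at the vertices of $\Delta$ and of the trapezoids, and raise the vertices of $\Delta$. Each $Q$ is then a cell. Now make the following changes, each much smaller than the one before.
\begin{itemize}
\item Insert the corners of $R$, all equally far below the face over $Q$.
\item Insert the corners of the squares, adding a multiple of $|p|^2$ to the heights on $R$.
\item Insert the midpoints $(a,b)$ of the sides of the squares in order of increasing $a+b$ (decreasing, in the reflected case), lowering those with the same $a+b$ by the same amount.
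\item Perturb all heights generically, so that every cell is a triangle.
\end{itemize}

A triangle in $Q$ but not in $R$ contains a vertex of $Q$. It is good, and it is not pointed at that vertex. By Lemma \ref{trinomial}(3) it gives no maxima, whatever the other signs are. There are $O(d)$ such triangles.

\medskip\noindent{\it The signs.} Let $V$ be the set of vertices $p$ at which some triangle $\tau(p)$ of a rectangle is pointed. This triangle is unique, and $V$ contains all the odd interior points of the rectangles. So $|V|=\frac34\kappa'd^2+O(d)$.

Let $p'\in V$ be another vertex of $\tau(p)$. The affine function $\ell_{\tau(p')}-\ell_{\tau(p)}$ vanishes at $p'$, and is positive on the ray through $p'$ just beyond $p'$. So it is negative at $O$. We may therefore give the points outside $V$ the sign $+$, and choose the $\gamma_p$ for $p\in V$ in order of increasing $\ell_{\tau(p)}(O)$. By Lemma \ref{trinomial}(4), each $\tau(p)$ then gives one maximum or one minimum, as we please.

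We take $\lfloor3M/4\rfloor$ maxima. The total number of minima is then
$$\tfrac34m+\tfrac34(\kappa'-\kappa)d^2+o(d^2).$$
This is less than $m$, since $m\ge(\frac13\kappa-o(1))d^2$.

\medskip\noindent{\it The centers.} Inserting a center $q$ slightly below the face over $\tau_q$ divides $\tau_q$ into three triangles of area $\frac12$. They are good, since $q$ is not on the diagonal. One of them is pointed at $q$. None is pointed at an odd vertex, since $\tau_q$ is not. By Lemma \ref{trinomial}, the insertion adds exactly one extremum, which is a maximum if $\gamma_q=1$ and a minimum if $\gamma_q=-1$.

We still need $(\kappa-\frac34\kappa')d^2+o(d^2)$ extrema, and there are $\frac14\kappa'd^2+O(d)$ centers. This is enough.
\end{proof}

We apply the lemma in two settings. Each consists of a surface $S$, a function $F_0$ on $S$, and a polygon $\Delta$ with a distinguished edge $p'p''$.

\medskip\noindent{\bf The plane.} Here $S=\R^2$, $F_0=x^2+w^2$, and $d$ is even. The vertices of $\Delta$ are $p'=(2,0)$, $p''=(0,2)$, $(d,0)$ and $(0,d)$. We put $\Omega=x^d+w^d$ and $\kappa_0=\frac12$.

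\medskip\noindent{\bf The cylinder.} Fix an integer $k\ge1$ and an even integer $\alpha\ge4$. Let $S$ be the $(x,w)$-plane glued to the $(u,v)$-plane by
$$u=1/x,\qquad v=x^\alpha w .$$
So $S$ is the $(x,w)$-plane together with the line $u=0$. A monomial $x^aw^b=u^{\alpha b-a}v^b$ is smooth on $S$ when $0\le a\le\alpha b$. Choose even integers $e=d/(k+\alpha)+O(1)$ and $h=d/k+O(1)$, and put
$$F_0=A(v)+w^2,\qquad A'(v)=e\,(1+v^2)\prod_{l=1}^{e-3}(v-l),\qquad A(0)=0 .$$
The vertices of $\Delta$ are $p'=(\alpha e,e)$, $p''=(0,2)$, $(2,h)$ and $(0,h)$. We put $\Omega=v^e+x^2w^h+w^h$ and $\kappa_0=\alpha/(2k(k+\alpha))$.

The critical points of $F_0$ on $S$ are the points $(u,v)=(0,l)$ and the point $(x,w)=(0,0)$. Give $u$ and $x$ weight 1, and give $v-l$ and $w$ weight $\alpha$. The leading parts of $F_0$ at these points are
\begin{equation}\label{leading}
\tfrac12A''(l)(v-l)^2+l^2u^{2\alpha}\qquad\text{and}\qquad w^2+A'(0)x^\alpha w .
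\end{equation}

\medskip
In both settings $\Delta/d$ tends to a triangle of area $\kappa_0$, and the functions $\mathbf x^{p'}+\mathbf x^{p''}$ and $\Omega$ are proper on $S$. Call the edges of $\Delta$ which join exponents of $\Omega$ the \emph{outer} edges. A lattice point $p$ of $\mathrm{conv}(O,\Delta)$ which is not on an outer edge is $\theta$ times a point of an outer edge, with $\theta<1$. Hence
\begin{equation}\label{small}
|\mathbf x^p|\le\Omega^\theta=o(\Omega)\qquad\text{at infinity in }S .
\end{equation}

\begin{proposition}\label{patchwork}
In either setting, let $0\le M\le2m$ and $(M+m)/d^2\to\kappa$, with $0<\kappa<\kappa_0$. For large $d$ there is a polynomial $F$ with the following properties.
\begin{enumerate}
\item The exponents of $F-F_0$ are the two vertices of $\Delta$ other than $p'$ and $p''$, with positive coefficients, and interior points of $\Delta$ with first coordinate greater than 2.
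\item The critical points of $F$ on $S$ are those of $F_0$, with the same leading parts, together with $M$ maxima, $m$ minima and $M+m$ saddles. The new points are nondegenerate and lie in the torus.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{triangulation} with $\Gamma$ in the interior of the limit triangle. Add an affine function to $\nu$ so that $\nu(p')=\nu(p'')=0$. Then add a large multiple of the equation of the line $p'p''$, so that all other heights are positive and $\ell_\tau(O)<0$ for every triangle $\tau$. Put
$$F_t=F_0+\sum_{p\in E\setminus\{p',p''\}}\gamma_p\,t^{\nu(p)}\mathbf x^p .$$
We show that $F=F_t$ works for small $t>0$.

At each critical point of $F_0$, the added monomials have higher weight than the leading part, and the leading part has an isolated critical point. So on any fixed compact subset of $S$, the function $F_t$ has the same critical points as $F_0$ when $t$ is small.

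The complement of the torus in $S$ is a union of curves. Restricting $F_t$ to the noncompact ones shows that its critical points off the torus lie in a fixed compact set. It remains to find the critical points in the torus which leave every compact subset of $S$ as $t\to0$.

Substitute $(t^{\xi_1}x,t^{\xi_2}w)$ in $F_t$, and suppose that the lowest power of $t$ which occurs is negative. The exponents of $F_0$ other than $p'$ and $p''$ lie in the triangle $Op'p''$ and off its edge $p'p''$, so they do not give this power. Thus its coefficient is the sum of the $\gamma_p\mathbf x^p$ over a vertex, edge or triangle of the triangulation. Every triangle $\tau$ arises in this way, with lowest exponent $\ell_\tau(O)$. By the implicit function theorem, each critical point of its trinomial continues uniquely to a nondegenerate critical point of $F_t$ of the same kind.

Suppose there were other critical points for arbitrarily small $t$. Curve selection gives a branch of them, described by Puiseux series in $t$. Along it $\mathbf x^{p'}+\mathbf x^{p''}\to\infty$, so the lowest power of $t$ is negative. The leading coefficients of the branch form a critical point, in the torus, of the polynomial of some face. By Lemma \ref{triangulation}(2), this face must be a good triangle. So the branch is one of those already found.

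Finally, $F_0$ and $F_t$ are proper and bounded below, by (\ref{small}). For each of them the indices of the gradient at the critical points add up to the Euler characteristic of $S$. So the number of new saddles is $M+m$.
\end{proof}

\section{Three constructions in two variables}

We will unfold degenerate critical points by the following standard rescaling.

\begin{lemma}\label{unfold}
Let $f_\eps(u,v)$ be analytic near $u=v=\eps=0$. Suppose that, for some positive weights of $u$, $v$ and $\eps$, its nonconstant terms of lowest weight form a polynomial $\Phi(u,v,\eps)$. Suppose that $\Phi(u,v,0)$ has no critical point but the origin, and that $\Phi(u,v,1)$ is a Morse polynomial.

Then for small $\eps>0$, the critical points of $f_\eps$ in a fixed neighborhood of the origin are nondegenerate. After weighted rescaling they correspond one to one, preserving indices, to those of $\Phi(u,v,1)$, and converge to them.
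\end{lemma}

\begin{proof}
The rescaled functions converge to $\Phi(u,v,1)$ with their derivatives on compact sets. This gives the stated critical points. Now take any sequence of critical points with $(u,v,\eps)\to0$, and rescale it to the unit sphere. A limit point is a zero of $\Phi_u$ and $\Phi_v$, so its last coordinate is not zero. Hence the sequence consists eventually of points already found.
\end{proof}

\begin{proposition}\label{negative}
If $i\le1$, then $D(c)\le(1+o(1))\max\{-i,\sqrt N\}$ as $N\to\infty$.
\end{proposition}

\begin{proof}
We may assume that $m\ge M$. If $m=0$, take the real part of a complex polynomial in $x+y\sqrt{-1}$ with $s$ simple critical points. Otherwise we first find a Morse polynomial $F$ with $M$ maxima and $m$ minima whose form of highest degree is positive definite. It then has $M+m-1$ saddles.

If $M+m\to\infty$, apply Proposition \ref{patchwork} in the plane to $M$ and $m-1$, with $\kappa$ close to $\frac12$. This gives $F$ of degree $(1+o(1))\sqrt{2(M+m)}$, and $2(M+m)=N+i\le N+1$.

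If $M+m$ is bounded, any $F$ will do. Take a smooth Morse function with these critical points which equals $\rho^2=x^2+y^2$ for $\rho\ge1$. Approximate it in the $C^2$ sense on $\rho\le3$ by a polynomial, and add a high even power of $\rho/2$.

It remains to add $r=1-i$ saddles. Suppose that $r\ge1$, and let $e$ be the least even integer greater than both $r$ and $\deg F$. The radial derivative of $F$ is positive far out. So for small $\eps_1>0$, the polynomial $F+\eps_1\rho^e$ has the same Morse vector as $F$. Choose $e'\in\{e+1,e+2\}$ with the parity of $r$. In polar coordinates, put
$$f=F+\eps_1\rho^e+\eps\rho^{e'}\cos r\theta,\qquad0<\eps\ll\eps_1 .$$
This is a polynomial. Let $\tau=\eps\rho^{e'-e}$. Critical points which go to infinity as $\eps\to0$ satisfy
$$e\eps_1+e'\tau\cos r\theta=o(1),\qquad\tau\sin r\theta=o(1).$$
The limit equations have $r$ solutions with $\tau>0$, all with $\cos r\theta=-1$. They are nondegenerate saddles of $\eps_1\rho^e+\eps\rho^{e'}\cos r\theta$. So $f$ has exactly $r$ more saddles than $F$, and the same numbers of extrema.
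\end{proof}

In the next two propositions we consider a sequence of triples $(M,m,s)$ with $m\ge M$ and $i>0$, and a sequence of integers $d\to\infty$, such that
$$i/d\to\beta,\qquad N/d^2\to\mu .$$

\begin{proposition}\label{many}
If $0<\mu<1-\beta$, then $D(c)\le d+O(1)$.
\end{proposition}

\begin{proof}
Choose $k$ and an even $\alpha\ge4$ with
$$\beta<\frac k{k+\alpha},\qquad\mu<\frac\alpha{k+\alpha}.$$
Put $M'=\lfloor M/k\rfloor$ and $m'=\lfloor(m-i-3k+1)/k\rfloor$. Then $(M'+m')/d^2\to\mu/2k<\kappa_0$. Let $F$ be given by Proposition \ref{patchwork} on the cylinder, for $M'$ and $m'$.

\medskip\noindent{\it Step 1: $k$ copies of $F$.} For large $R$ let
$$P(y)=R(y-1)\cdots(y-k),\qquad f_0=F(x,P(y)).$$
We regard $f_0$ as a function on the smooth surface $S_P$ obtained by gluing the $(x,y)$-plane to $\{(u,v,y):P(y)=u^\alpha v\}$. This surface is the $(x,y)$-plane together with $k$ lines $u=0$. The map $S_P\to S$ given by $w=P(y)$ is proper, and it is a local diffeomorphism off the $k-1$ lines $P'(y)=0$. For large $R$, each critical point of $F$ has $k$ preimages, none of them on these lines.

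On the lines $P'(y)=0$, the number $|w|$ is large. The exponents of $xF_x$ other than $(2,h)$ and $(\alpha e,e)$ have first coordinate between $2$ and $\alpha e$, and lie strictly below the segment joining these two. So for large $|w|$ we have $xF_x>0$ for all $x\ne0$, and $F_{xx}(0,w)>0$. Also $f_0(0,y)$ is an increasing function of $|P(y)|$, which has a nondegenerate maximum at each zero of $P'$. Thus each of these lines carries one critical point of $f_0$, a nondegenerate saddle.

\medskip\noindent{\it Step 2: the perturbation.} With $w=P(y)$ and $v=x^\alpha w$, put
$$f=f_0+\sum_{j=1}^{2\alpha-1}\eps^{2\alpha-j}u^jv^2C_j(v,y)+\eps^{2\alpha}xw ,$$
where $C_j$ has degree at most $e-4$ in $v$ and at most $k-1$ in $y$. Since $j<2\alpha$, this is a polynomial in $x$ and $y$. Its degree is at most $d+O(1)$. The values of each $C_j$ at the points $(v,y)\in\{1,\dots,e-3\}\times\{1,\dots,k\}$ can be prescribed freely.

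No critical point comes in from infinity in $S_P$. Indeed, by (\ref{small}), outside a compact subset of $S_P$ we have
$$x\,\partial_xf_0\ge\mathrm{const}\cdot\Omega\ \text{ if }|x|\ge1,\qquad y\,\partial_yf_0\ge\mathrm{const}\cdot\Omega\ \text{ if }|x|\le1 .$$
Each added term is a multiple of $y^jx^aw^b$ with $j<k$, $a\le\alpha b$ and $b\le e-2$. Since $|y|^j\le\mathrm{const}\,(1+|w|)$, (\ref{small}) shows that its contribution to these derivatives is $o(\Omega)$. So for small $\eps$, every critical point of $f$ in the plane is near a critical point of $f_0$ on $S_P$.

At each of the $k$ points $x=w=0$, apply Lemma \ref{unfold} with
$$\Phi=w\bigl(w+A'(0)x^\alpha+\eps^{2\alpha}x\bigr).$$
It gives one minimum and two saddles. Thus, away from the lines $u=0$, the polynomial $f$ has $kM'$ maxima and $km'+k$ minima, and the indices of its critical points there add up to $1-2k$.

\medskip\noindent{\it Step 3: the points on $u=0$.} Let $p$ be a critical point of $f_0$ with $u=0$ and $v=l$. Call it a \emph{valley point} if $A''(l)>0$ and a \emph{ridge point} if $A''(l)<0$. There are $ke/2-O(1)$ points of each kind. By (\ref{leading}) and Lemma \ref{unfold}, the critical points of $f$ near $p$ are modelled on
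$$\tfrac12A''(l)V^2+\phi(U),$$
where $\phi$ is any polynomial with leading term $l^2U^{2\alpha}$ and no constant term whose real critical points are nondegenerate. We may choose $\phi$ independently at each $p$.

If $\phi'(0)=0$, the critical point which corresponds to $U=0$ is $p$ itself, and it is not in the $(x,y)$-plane. All the others are in the plane. We use four choices:
\begin{center}
\begin{tabular}{|l|l|l|}\hline
$p$ & real roots of $\phi'$ & critical points in the plane\\ \hline
either kind & $0$ & none\\ \hline
valley & $1$ & one minimum\\ \hline
valley & $-1,0,1$ & two minima\\ \hline
valley (ridge) & $0,1,2$ & a saddle and a minimum (maximum)\\ \hline
\end{tabular}
\end{center}
Use the second and third choices to add $i+2k-1$ minima. The total index is then $i$. By the definitions of $M'$ and $m'$, the numbers of maxima and of minima still missing are each between $0$ and $k-1$. The last choice supplies them without changing the index. There are enough points $p$, because $ke-i\to\infty$. At all remaining points use the first choice.
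\end{proof}

The last case includes the polynomials with no saddles at all.

\begin{proposition}\label{few}
If $\mu=0$ and $0<\beta<1$, then $D(c)\le d$ for large $d$.
\end{proposition}

\begin{proof}
Put $m_1=\min\{m,i\}\ge i/2$ and $M_1=i-m_1$. We need $m_1$ minima and $M_1$ maxima, and in addition $s=o(d^2)$ pairs, each made of a saddle and an extremum of a prescribed kind.

Fix $\beta'>\beta$ and an integer $k$ with $(k+1)\beta'/k<1$. Choose an even integer $e=\beta'd/k+O(1)$. Let $r=\lfloor\eta d\rfloor$, with $\eta>0$ fixed and so small that
\begin{equation}\label{degree}
(k+1)(e+1)+2rk+k\le d
\end{equation}
for large $d$. Let $A$ and $B$ be polynomials with
$$A'(v)=(v-1)\cdots(v-e),\qquad B'(v)=1+v^e .$$
For $j=1,\dots,k$ choose an integer $a_j$ with $0\le a_j<e/2$, and put $b_j=2a_j+\frac12$. Then $A'(b_j)>0$. Let $\theta(y)$ be the polynomial of degree less than $k$ with $\theta(j)=B(b_j)$. With $P=R(y-1)\cdots(y-k)$ as before, put
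$$g_0(y,v)=A(v)+P(y)^{2r}\bigl(B(v)-\theta(y)\bigr).$$

\noindent{\it Step 1: the critical points of $g_0$.} We have
$$\partial_vg_0=A'+P^{2r}(1+v^e),\qquad\partial_yg_0=P^{2r-1}\bigl(2rP'(B-\theta)-P\theta'\bigr).$$
If the first vanishes, then $A'(v)\le0$, so $v$ and $P(y)$ are bounded independently of $R$. As $R\to\infty$, it follows that $y$ tends to a root $j$ of $P$, and that $|P'(y)|\to\infty$. If the second also vanishes and $P\ne0$, then $v\to b_j$. This contradicts $A'(v)\le0$.

So for large $R$ the critical points are the points $(j,l)$ with $1\le j\le k$ and $1\le l\le e$. In the local coordinate $u=P(y)$, the leading part at $(j,l)$ is
$$\tfrac12A''(l)(v-l)^2+\bigl(B(l)-B(b_j)\bigr)u^{2r}.$$
Thus the line $y=j$ carries $a_j$ local maxima of $g_0$ and $e/2-a_j\ge1$ local minima. The other points are degenerate saddles. Choose the $a_j$ with
$$\sum a_j=\lfloor M_1/2+(ke-i)/4\rfloor .$$
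Then the numbers of local maxima and of local minima exceed $M_1/2$ and $m_1/2$ by at least a fixed positive multiple of $d$.

\medskip\noindent{\it Step 2: the perturbation.} Put
$$g=g_0+\sum_{q=1}^{2r-1}\eps^{2r-q}P^qC_q(v,y),$$
where $C_q$ has degree less than $e$ in $v$ and less than $k$ in $y$. Outside a compact set $\partial_vg_0\ge\mathrm{const}\,(1+v^e)(1+P^{2r})$, and for small $\eps$ this dominates the $v$-derivative of the added terms. So all critical points of $g$ are near those of $g_0$.

As in the last proof, they are modelled on $\frac12A''(l)V^2+\phi(U)$. Now $\phi$ has degree $2r$, and its coefficients of $U,\dots,U^{2r-1}$ are chosen independently at each point. We count only the critical points off the lines $P=0$. These correspond to the nonzero real roots of $\phi'$.

At a degenerate saddle, let $0$ be the only real root of $\phi'$. This contributes nothing. At a local minimum, for any $b$ with $0\le b\le r-2$, we can obtain $b$ saddles together with
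\begin{itemize}
\item $b$ minima, if $\phi'$ has $2b+1$ real roots and $0$ is a minimum of $\phi$;
\item $b+1$ minima, if $\phi'$ has $2b+1$ real roots and $\phi'(0)\ne0$;
\item $b+2$ minima, if $\phi'$ has $2b+3$ real roots and $0$ is a maximum of $\phi$.
\end{itemize}
The same holds at a local maximum, with maxima in place of minima.

By Step 1, there is room for the $m_1$ minima and the $M_1$ maxima, and for a positive multiple of $d^2$ pairs of each kind. So we can arrange that $g$ has exactly $M$ maxima, $m$ minima and $s$ saddles off $P=0$. Since $m_1\ge k$, we can also use the second choice at some point $(j,l_j)$ of each line $y=j$. At that point $g_v=0$ and $g_y\ne0$.

\medskip\noindent{\it Step 3: removing the lines.} Let $Q(y)$ have degree less than $k$, with $Q(j)=l_j$. Put
$$f(x,y)=g\bigl(y,\ xP(y)+Q(y)\bigr).$$
The substitution is a diffeomorphism between the two sets $P\ne0$. On the line $y=j$ we have $f_y=g_y(j,l_j)\ne0$. So $f$ has exactly the required critical points, and $\deg f\le d$ by (\ref{degree}).
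\end{proof}

\section{The least degree in two variables}

\begin{theorem}\label{thm-2}
Let $n=2$, and let
$$L=\max\Bigl\{-i,\ \tfrac12\bigl(i_++\sqrt{i_+^2+4N}\,\bigr)\Bigr\}.$$
Then $L\le D(c)\le(1+o(1))L$ as $N\to\infty$, uniformly in $(M,m,s)$.
\end{theorem}

\begin{proof}
By Proposition \ref{bound-2}, a polynomial of degree $d$ has $|i|<d$ and $N\le d(d-i_+)$. Hence $d\ge L$.

Suppose that the upper bound fails. Then for some $\eps>0$ there is a sequence of triples with $N\to\infty$ and $D(c)\ge(1+2\eps)L$. Replacing $f$ by $-f$ exchanges maxima and minima, so we may assume that $m\ge M$. By Proposition \ref{negative} we may assume that $i>1$, so that $N=L(L-i)$.

Put $d=\lceil(1+\eps)L\rceil$, and pass to a subsequence along which $i/d\to\beta$ and $N/d^2\to\mu$. Then
$$\mu=\frac1{1+\eps}\Bigl(\frac1{1+\eps}-\beta\Bigr)<1-\beta .$$
If $\mu>0$, Proposition \ref{many} applies. If $\mu=0$, then $\beta=1/(1+\eps)$ and Proposition \ref{few} applies. In either case $D(c)\le d+O(1)$, which is a contradiction.
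\end{proof}

\begin{corollary}
Let $0\le\beta<1$ and $\eps>0$. For large $d$ there is a Morse polynomial of degree at most $d$ with index $\lfloor\beta d\rfloor$, with no local minima, and with at least $\frac12(1-\beta-\eps)d^2$ local maxima. The constant $\frac12(1-\beta)$ cannot be increased. The largest number of local maxima of a Morse polynomial of degree at most $d$ with no other critical points is $(1-o(1))d$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-2} to the triples $(M,0,M-i)$ and $(M,0,0)$.
\end{proof}

In particular, the upper bound $d-3$ of \cite{Du} has the right leading term.

Two questions are not settled here. The proof of Theorem \ref{thm-2} gives no explicit error term. For $n\ge3$, Theorem \ref{thm-n} leaves a constant factor, and we have not tried to make 8 the best possible. Removing the factor altogether would determine, among other things, the asymptotic number of local minima of a polynomial of degree $d$ in three variables, which we do not know.

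\begin{thebibliography}{DKMRW}

\bibitem[De]{De} A. Demory, Real critical points of $T$-polynomials that are sums of squared monomials and topology of $T$-hypersurfaces, arXiv:2601.07751.

\bibitem[Du]{Du} A. H. Durfee, The index of $grad\,f(x,y)$, Topology 37 (1998), 1339--1361; arXiv:alg-geom/9506002.

\bibitem[DKMRW]{REU} A. Durfee, N. Kronenfeld, H. Munson, J. Roy and I. Westby, Counting critical points of real polynomials in two variables, Amer. Math. Monthly 100 (1993), 255--271.

\bibitem[GP]{GP} J. Gwo\'zdziewicz and A. P\l oski, Formulae for the singularities at infinity of plane algebraic curves, Univ. Iagel. Acta Math. 39 (2001), 109--133.

\bibitem[IS]{IS} I. Itenberg and E. Shustin, Critical points of real polynomials and topology of real algebraic $T$-surfaces, Geom. Dedicata 101 (2003), 61--91.

\bibitem[La]{La} F. Laudenbach, A Morse complex on manifolds with boundary, Geom. Dedicata 153 (2011), 47--57.

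\bibitem[MT]{MT} G. E. Monsalve and M. Tib\u ar, Global index of real polynomials, arXiv:2303.16496.

\bibitem[NR]{NR} J. Nie and K. Ranestad, Algebraic degree of polynomial optimization, SIAM J. Optim. 20 (2009), 485--502.

\bibitem[Se]{Se} M. S\c ekalski, The degree at infinity of the gradient of a polynomial in two real variables, Ann. Polon. Math. 87 (2005), 229--235.

\bibitem[Sh]{Sh} E. Shustin, Critical points of real polynomials, subdivisions of Newton polyhedra and topology of real algebraic hypersurfaces, Amer. Math. Soc. Transl. (2) 173 (1996), 203--223.

\bibitem[So]{So} E. D. Sontag, A remark about polynomials with specified local minima and no other critical points, arXiv:1302.0759.

\bibitem[Vi]{Vi} O. Viro, Patchworking real algebraic varieties, arXiv:math/0611382.

\end{thebibliography}

\end{document}
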